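\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}

\title{An elementary proof of Arnold diffusion\\ in infinite pendulum lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giuliani and Guardia proved that, in an infinite lattice of pendula with a suitable weak coupling, orbits with prescribed spatial decay carry energy along any given path. We give a short proof of their theorem. The coupling is written in time--energy coordinates, so that the exchange of energy among three pendula obeys an exact formula, and the exchanges are scheduled by the intermediate value theorem. The infinite lattice enters only through the completeness of the phase space. We use no invariant manifold theorem, transversality, non-resonance condition or Lambda lemma. A separate last section extends the argument, through the Poincar\'e--Miranda theorem, to general couplings satisfying their Melnikov conditions.
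\end{abstract}

\tableofcontents

\section{Introduction}

Arnold's example \cite{Arnold} shows that an arbitrarily weak coupling can move a fixed amount of energy between the parts of an integrable system. In finite dimension this phenomenon has a large theory; see \cite{DLS,GLS} and their references. On an infinite lattice one can ask for more, namely that a packet of energy travel forever along a route chosen in advance.

This paper concerns the lattice of pendula with formal Hamiltonian
\begin{equation}\label{eq:H}
H(z)=\sum_{k\in\Z^m}E_k+\e H_1(z),\qquad E_k=E(z_k),\qquad E(q,p)=\frac{p^2}{2}+\cos q-1,
\end{equation}
where $z_k=(q_k,p_k)\in M:=(\R/2\pi\Z)\times\R$, and with equations $\dot q_k=\partial_{p_k}H$, $\dot p_k=-\partial_{q_k}H$. A \emph{path} is a sequence $(\sigma_i)_{i\ge0}$ in $\Z^m$ with $|\sigma_{i+1}-\sigma_i|=1$. Transfer of energy along paths was established on periodic lattices by Kaloshin, Levi and Saprykina \cite{KLS} and by Huang \cite{Huang}, and on $\Z^m$ by Giuliani and Guardia \cite{GG}. Our aim is to prove the result of \cite{GG} by elementary means.

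\subsection{Main results}

On $M$ we use the distance $d(z,z')=|p-p'|+|\mathrm e^{\mathrm iq}-\mathrm e^{\mathrm iq'}|$. We write $|z|=|p|+2|\sin(q/2)|$ for the distance to the saddle $0=(0,0)$. A \emph{weight} is any function $\gamma\colon\Z^m\to(0,1]$. It defines the complete metric space
\[
\Sigma_\gamma=\Big\{z\in M^{\Z^m}:\ \sup_k\frac{|z_k|}{\gamma_k}<\infty\Big\},\qquad d_\gamma(z,z')=\sup_k\frac{d(z_k,z_k')}{\gamma_k}.
\]
For $\gamma\equiv1$ we call this space $\ell^\infty$.

\begin{theorem}\label{thm:main}
Let $h>0$. There is a compactly supported $C^\infty$ function $\cH_1\colon M^3\to\R$ such that, for every $m\ge1$, the coupling
\begin{equation}\label{eq:H1}
H_1(z)=\sum_{|j_1-j_2|=|j_2-j_3|=1}\cH_1(z_{j_1},z_{j_2},z_{j_3})
\end{equation}
has the following property. For every $\e\in(0,1]$, every $\eta>0$, every weight $\gamma$ and every path $(\sigma_i)$, there are an orbit $z(t)\in\Sigma_\gamma$, $t\ge0$, of \eqref{eq:H} and times $t_0<t_1<\cdots$ such that
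\begin{equation}\label{eq:goal}
|E_{\sigma_i}(z(t_i))-h|\le\eta,\qquad |E_k(z(t_i))|\le\eta\quad\text{for } k\ne\sigma_i.
\end{equation}
If $\gamma$ is summable, then $H$ is finite along this orbit.
\end{theorem}

\subsection{Comments on Theorem \ref{thm:main}}

\begin{enumerate}
\item The weight $\gamma\equiv1$ gives \cite[Theorem 1.1]{GG}. The weight $\gamma_k=\Gamma(k-j)$, with $\Gamma$ a decay function, gives \cite[Theorem 1.2]{GG}. We do not need the convolution inequality imposed there on $\Gamma$, and neither the coupling nor the range of $\e$ depends on the weight.
\item Those two theorems assert that a suitable coupling exists. In \cite{GG} they are derived from a criterion of Melnikov type, \cite[Theorem 3.1]{GG}. We do not need the criterion, but our method proves it too: see Theorem \ref{thm:general}, and Remark \ref{rem:GG} for how we read its hypotheses.
\item As in \cite{GG}, we obtain no bound on the times $t_i$.
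\end{enumerate}

\subsection{Comparison with earlier work}

The proof in \cite{GG} develops, in spaces of maps with decay, a $C^2$ theory of invariant manifolds of tori, a normal form and a Lambda lemma. It applies them to a chain of tori with transverse heteroclinic connections. These tools have their own interest, and we neither use nor reprove them. We take from \cite{GG} the requirement that a pendulum resting at its saddle stay there, the tori along which the energy travels, and the final argument with nested balls, which goes back to \cite{Arnold}. Our first simplification is that the centres of all the balls can be finitely supported. Hani \cite{Hani} similarly passes from instability near finitely supported data to infinite-time orbits, for Schr\"odinger equations.

The mechanism, in which a third pendulum assists the exchange between two others through a coupling localized near the bottom position, is that of \cite{KLS}. Lemma \ref{lem:timing} is a simple relative of their pendulum lemma. Their coupling depends on $\e$, and their proof, like that of \cite{Huang}, is variational and yields time estimates. Our second simplification is a fixed coupling for which the exchange can be solved exactly. Time--energy coordinates are standard in the theory of the separatrix map \cite{PT}, and bump functions were used to make diffusing orbits explicit by Herman, Marco and Sauzin \cite{MS}. The shooting argument of Section \ref{sec:general} is in the spirit of the method of correctly aligned windows \cite{GR,CFG}.

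\subsection{Heuristics on the transfer mechanism}

Suppose that two neighbouring sites $a,b$ hold all the energy, and let $c$ be another neighbour of $b$. The period of a pendulum depends on its energy and is infinite on the separatrix. So, if we are willing to wait, an arbitrarily small change of the initial data brings $a,b,c$ to the bottom position with any delays we like. The delays determine the energy exchanged in this \emph{collision}. We choose them so that $a$ hands an amount of order $\e$ to $b$, while $c$ leaves exactly on its separatrix. The situation is then as before, and the step can be repeated until $a$ has no energy left.

\subsection{Structure of the paper}

Section \ref{sec:setting} reduces Theorem \ref{thm:main} to a single transfer step, which is proved in Section \ref{sec:step}. These two sections are the whole proof. Section \ref{sec:general} treats general couplings.

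\section{Functional setting and description of the proof}\label{sec:setting}

\subsection{Finitely supported states}

Fix a path. For $S\subset\Z^m$ let $\cV_S=\{z: z_k=0\text{ for }k\notin S\}$. The Hamiltonian vector field $Y$ of $H_1$ will always satisfy:
\begin{itemize}
\item[\textbf{A1}] $Y\colon\ell^\infty\to\ell^\infty(\Z^m;\R^2)$ is $C^2$, and $Y$, $DY$, $D^2Y$ are bounded on bounded sets.
\item[\textbf{A2}] $Y_k(z)=0$ whenever $z_k=0$, and $Y=0$ on $\cV_{\{\sigma_i,\sigma_{i+1}\}}$ for every $i$.
\end{itemize}
By \textbf{A1}, $H$ has a continuous local flow $\Phi^t$ on $\ell^\infty$. By the mean value inequality,
\begin{equation}\label{eq:Yk}
|Y_k(z)|\le C|z_k|\qquad\text{on bounded sets, uniformly in }k.
\end{equation}
Gronwall's inequality then gives $|z_k(t)|\le \mathrm e^{C|t|}|z_k(0)|$ along any compact piece of orbit. Hence every $\Sigma_\gamma$ and every $\cV_S$ is invariant. For finite $S$, all the metrics $d_\gamma$ are equivalent on $\cV_S$.

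\subsection{The transfer step}

Let $O(e)=\{E=e,\ p>0\}\subset M$ for $e>0$, and let $O(0)=\{0\}$. Given $a=\sigma_i$, $b=\sigma_{i+1}$ and $e_a,e_b\ge0$, let $W_{a,b}(e_a,e_b)$ be the set of \emph{finitely supported} points whose orbit converges, as $t\to+\infty$, to the invariant torus
\[
\{z_a\in O(e_a),\ z_b\in O(e_b),\ z_k=0\text{ for }k\ne a,b\}.
\]
We use $W_{a,b}(e_a,e_b)$ only as a set.

\begin{definition}
We write $(e_a,e_b)\rightsquigarrow e_a'$ if every $z\in W_{a,b}(e_a,e_b)$ is the limit, within some $\cV_S$ with $S$ finite, of points $z^n\in W_{a,b}(e_a',e_b^n)$ with $e_a'+e_b^n\to e_a+e_b$.
\end{definition}

In checking this property we may replace $z$ by any later point of its orbit, since the approximating points can be pulled back by the flow.

\begin{proposition}\label{prop:step}
Given $h>0$, there are $\cH_1\in C_c^\infty(M^3)$ and $\kappa>0$ such that, for every $m$ and every path, the coupling \eqref{eq:H1} satisfies \textup{\textbf{A1}} and \textup{\textbf{A2}}, and $(e_a,e_b)\rightsquigarrow e_a'$ whenever
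\[
0<\e\le1,\qquad e_a+e_b<2h,\qquad 0\le e_a'<e_a\le e_a'+\kappa\e.
\]
\end{proposition}

\subsection{The shadowing argument}

We may assume $\eta<h$. Put $W_i=\bigcup_{|e-h|<\eta}W_{\sigma_i,\sigma_{i+1}}(e,0)$, and note that $W_{i+1}=\bigcup_{|e-h|<\eta}W_{\sigma_i,\sigma_{i+1}}(0,e)$.

\begin{lemma}\label{lem:shadow}
Assume \textup{\textbf{A1}} and \textup{\textbf{A2}}. Suppose that, for each $i$, every open subset of $\Sigma_\gamma$ that meets $W_i$ also meets $W_{i+1}$. Then some orbit in $\Sigma_\gamma$ satisfies \eqref{eq:goal} at an increasing sequence of times $t_i\to\infty$.
\end{lemma}

\begin{proof}
Let $U_i\subset\ell^\infty$ be the open set where $|E_{\sigma_i}-h|<\eta$ and $\sup_{k\ne\sigma_i}|E_k|<\eta$. We construct times $t_i>t_{i-1}+1$ and nested closed balls $B_i\subset\Sigma_\gamma$, of radius at most $2^{-i}$ and centred in $W_i$, such that $\Phi^{t_i}$ is defined on $B_i$ and maps it into $U_i$.

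The interior of $B_{i-1}$ meets $W_{i-1}$, so it contains a point $z\in W_i$. For $i=0$ take any $z\in W_0$, for instance on the periodic orbit of energy $h$ at $\sigma_0$. We have $\Phi^t(z)\in U_i$ for all large $t$. Fix such a time $t_i$. By continuity, a small ball $B_i$ around $z$ has the required properties. Since $\Sigma_\gamma$ is complete, the balls have a common point, and we take its orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that an open subset of $\Sigma_\gamma$ meets a set $W_{a,b}(e_a,e_b)$ with $|e_a+e_b-h|<\eta$. If $e_a>0$, Proposition \ref{prop:step} shows that it meets another such set, with $e_a$ replaced by $\max(e_a-\kappa\e,0)$. After finitely many repetitions $e_a=0$. Thus Lemma \ref{lem:shadow} applies. If $\gamma$ is summable, the series \eqref{eq:H} and \eqref{eq:H1} converge absolutely on $\Sigma_\gamma$, because $|E(z_k)|\le|z_k|^2$ and $|\cH_1(z_1,z_2,z_3)|\le C|z_2|$.
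\end{proof}

\section{Proof of the transfer step}\label{sec:step}

\subsection{The coupling}

Let $\phi^t$ be the flow of one pendulum, and let $\zeta(e)=(\pi,\sqrt{2e+4})$ be the bottom position with energy $e$ and positive momentum. Put $r=1/(5\sqrt{4h+8})$. The map
\[
(\tau,e)\mapsto\phi^\tau(\zeta(e)),\qquad |\tau|<5r,\quad -1<e<2h+2,
\]
is a diffeomorphism onto an open set $\cB\subset\{|q-\pi|<1,\ p>0\}$. Since $\{\tau,E\}=1$, the functions $(\tau,E)$ are canonical coordinates on $\cB$. Let $\xi^0=(r/2,-r/2)$, and choose
\begin{itemize}
\item $\chi\in C_c^\infty(-r,r)$ with $0\le\chi\le1/r$ and $\int\chi=1$;
\item $\psi\in C_c^\infty(-1,2h+2)$ with $\psi=1$ on $[-\frac12,2h+1]$;
\item $L\in C_c^\infty\big((0,r)\times(-r,0)\big)$ with $L(\xi^0+v)=-|v|^2/2$ on the Euclidean disc $|v|\le r/4$.
\end{itemize}
Define $\cH_1=0$ outside $\cB^3$, and on $\cB^3$ put
\begin{equation}\label{eq:coupling}
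\cH_1(z_1,z_2,z_3)=\chi(\tau_2)\,L(\tau_1-\tau_2,\tau_3-\tau_2)\,\psi(E_1)\psi(E_2)\psi(E_3).
\end{equation}
This function is smooth. Its support is a compact subset of $\cB^3$ on which
\begin{equation}\label{eq:order}
-2r<\tau_3<\tau_2<\tau_1<2r.
\end{equation}
In particular the terms of \eqref{eq:H1} with $j_1=j_3$ vanish identically, and a term acts only when three distinct sites lie in $\cB$. This gives \textbf{A2}. Each site occurs in a bounded number of terms, which gives \textbf{A1}.

Let $\cD=\{p=-2\sin(q/2),\ |q|\le1\}$ be the local stable curve of the saddle. It is forward invariant under $\phi^t$ and lies at positive distance from $\cB$. So a pendulum in $\cD$ stays there and never interacts again.

\subsection{The collision}

Let $a,c$ be distinct neighbours of $b$, and let all other sites be in $\cD$. As $a$ and $c$ are not neighbours, only the triples $(a,b,c)$ and $(c,b,a)$ can act in \eqref{eq:H1}.

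\begin{lemma}\label{lem:collision}
Let $v=(v_a,v_c)$ satisfy $|v|<r/4$. Put $v_b=-v_a-v_c$, $(\xi_a,\xi_c)=\xi^0+v$ and $\xi_b=0$. Suppose that $f_k$ and $f_k+\e v_k$ lie in $[-\frac12,2h]$ for $k=a,b,c$. Then the flow takes the state $(\tau_k,E_k)=(\xi_k-3r,f_k)$, in time $6r$, to the state $(\xi_k+3r,f_k+\e v_k)$.
\end{lemma}

\begin{proof}
Let $\vartheta(t)=\int_{-\infty}^t\chi\in[0,1]$. For $|t|\le3r$ consider the curve
\[
\tau_k=\xi_k+t,\qquad E_k=f_k+\e v_k\vartheta(t)\quad(k=a,c),\qquad E_b=f_b+\e v_b\vartheta(t)+\tfrac\e2|v|^2\chi(t).
\]
Its energies lie in $[-\frac12,2h+1]$, where $\psi=1$ and $\psi'=0$. Also $\tau_a>\tau_c$, so the triple $(c,b,a)$ does not act, by \eqref{eq:order}. Along the curve the equations of motion are therefore those of the Hamiltonian
\[
E_a+E_b+E_c+\e\chi(\tau_b)L(\tau_a-\tau_b,\tau_c-\tau_b).
\]
They read $\dot\tau_k=1$, $\dot E_k=\e v_k\chi$ for $k=a,c$, and $\dot E_b=\e v_b\chi+\frac\e2|v|^2\chi'$. The curve satisfies them.
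\end{proof}

\subsection{Timing one pendulum}

\begin{lemma}\label{lem:timing}
Let $x\in\cD$, or let $x\in O(e)$ with $e>0$. For all large $T$ there is $x^T\in M$ such that $\phi^T(x^T)=\zeta(E(x^T))$ and $x^T\to x$ as $T\to\infty$. If $x\in\cD$, then time $T$ belongs to the first visit of the forward orbit of $x^T$ to $\cB$.
\end{lemma}

\begin{proof}
Let $x=(q,p)\in\cD$, and increase $p$ by a small $\iota>0$. If $q\le0$, the pendulum now passes over the top. If $q>0$, it turns back before the top. In both cases it then falls to $q=\pi$ with positive momentum, on its first visit to $\cB$. The arrival time is continuous in $\iota$ and tends to $\infty$ as $\iota\to0$. So it takes every large value $T$, at values of $\iota$ tending to $0$.

Let $x=(q,p)\in O(e)$. Keep $q$ and change the energy to $f>0$. The pendulum is then at $\zeta(f)$ at the times $T_n(f)=T_0(f)+nP(f)$, $n\ge0$, where $T_0$ is continuous and the period
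\[
P(f)=\int_0^{2\pi}\frac{dq}{\sqrt{2(f+1-\cos q)}}
\]
is continuous and strictly decreasing. Take $n=\lfloor T/P(e)\rfloor$. For each fixed $\iota\in(0,e)$ we have $T_n(e+\iota)<T<T_n(e-\iota)$ when $T$ is large. Hence $T_n(f)=T$ has a solution $f$ that tends to $e$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}

Take $\kappa=r/5$ and let $z\in W_{a,b}(e_a,e_b)$. A pendulum that tends to the saddle eventually stays outside $\cB$, so it moves freely and ends up in $\cD$. Replacing $z$ by a later point, we may assume that all such pendula are in $\cD$. Then there is no further interaction, and $z_k\in O(e_k)$ for those $k\in\{a,b\}$ with $e_k>0$.

Choose a neighbour $c\ne a$ of $b$. Put $v^*=\big((e_a'-e_a)/\e,\,0\big)$, so that $|v^*|<r/4$, and let $(\xi_a^*,\xi_c^*)=\xi^0+v^*$. With the notation of Lemma \ref{lem:timing}, set
\[
w_a=z_a^{\,T-\xi_a^*},\qquad w_b=z_b^{\,T},\qquad w_c=z_c^{\,T-\xi_c^*},\qquad v=\frac1\e\big(e_a'-E(w_a),\,-E(w_c)\big).
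\]
Thus $\e v$ is the change of $(E_a,E_c)$ that we need, and $v\to v^*$ as $T\to\infty$. We correct the delays accordingly by sliding along the free orbits, which does not alter the energies:
\[
z_k'=\phi^{v_k-v_k^*}(w_k)\quad(k=a,c),\qquad z_b'=w_b,\qquad z_k'=z_k\quad(k\ne a,b,c).
\]
Then $z'\to z$ as $T\to\infty$, within a fixed $\cV_S$ with $S$ finite.

Follow the orbit of $z'$ for large $T$. Under the free flow, $\tau_k=\xi_k+t-T$ for $k=a,b,c$ and $|t-T|\le3r$, with $\xi_k$ as in Lemma \ref{lem:collision}. Up to time $T-3r$, the pendulum $c$ is outside $\cB$ or has $\tau_c<-2r$. By \eqref{eq:order} the true motion is free until then. By Lemma \ref{lem:collision}, at time $T+3r$ we have
\[
E_a=e_a',\qquad E_c=0,\qquad \tau_c>2r,\qquad E_b=:e_b^T\longrightarrow e_a+e_b-e_a'>0 .
\]
Now $c$ is on its separatrix and never returns to $\{|\tau|<2r\}$, so the motion is free forever. Hence $z'\in W_{a,b}(e_a',e_b^T)$. This includes the case $e_a'=0$, in which $a$ is on its separatrix as well. \qed

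\medskip
The proof of Theorem \ref{thm:main} is complete.

\section{Couplings satisfying Melnikov conditions}\label{sec:general}

\subsection{A detailed statement}

Fix $h>0$, a path, and any formal Hamiltonian $H_1$ satisfying \textbf{A1} and \textbf{A2}. On each $\cV_S$ with $S$ finite, $H_1$ is a function, which we normalize by $H_1(0)=0$. For each $i$ let $a=\sigma_i$ and $b=\sigma_{i+1}$, choose a third site $c=c_i$, and put $K=\{a,b,c\}$. Let $H_{1,i}$ be the restriction of $H_1$ to $\cV_K\simeq M^3$. It vanishes on $\{z_c=0\}$. For $w\in M^3$ with $w_c$ on the separatrix, define
\[
\cL(w)=\int_\R H_{1,i}(\phi^tw)\,dt,\qquad \cM_k(w)=-\partial_k\cL(w)=\int_\R\{E_k,H_{1,i}\}(\phi^tw)\,dt\quad(k\in K).
\]
Here $\phi^t$ acts on each factor, and $\partial_k$ is the derivative along the free flow of the pendulum $k$. The integrand of $\cL$ and its first two such derivatives are $O(|\phi^tw_c|)$, so they decay exponentially. Since $\sum_k\partial_k\cL=0$, the three principal $2\times2$ minors of the matrix $(\partial_k\partial_l\cL)$ are equal. The matrix has rank two exactly when they are nonzero. We assume, for every $i$:
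\begin{itemize}
\item[\textbf{A3}] For all $e_a^*,e_b^*\ge0$ with $e_a^*+e_b^*=h$ there is $w^*\in M^3$, with positive momenta and energies $(e_a^*,e_b^*,0)$, at which $(\partial_k\partial_l\cL)$ has rank two and $(\cM_a,\cM_b,\cM_c)=(-\mu,\mu,0)$. Here $\mu\ge0$, and $\mu=0$ if $e_a^*=0$.
\end{itemize}

\begin{theorem}\label{thm:general}
Assume \textup{\textbf{A1}--\textbf{A3}}. There are numbers $\e_i>0$, depending only on $h$, on the function $H_{1,i}$ and on the bounds in \textup{\textbf{A1}}, such that the conclusions of Theorem \ref{thm:main} hold for this path, every weight, every $\eta>0$ and all $0<\e<\inf_i\e_i$.
\end{theorem}

The infimum is positive if, for instance, only finitely many functions $H_{1,i}$ occur. This is the case when $H_1$ is translation invariant and $c_i$ is a neighbour of $\sigma_{i+1}$.

\begin{remark}\label{rem:GG}
Take $c_i=\sigma_{i+2}$, and take rotations and separatrices with $p>0$. The hypotheses H1--H4 of \cite[Theorem 3.1]{GG} then give ours, as follows. H1 is \textbf{A1} with one more derivative and with decay of the interaction, and H2 is \textbf{A2}. For $e_a^*,e_b^*>0$, H3 provides an open set of phases of $a,b$ over which $\partial_c\cL=0$ has a solution with $\partial_c^2\cL\ne0$, along which $\partial_a\cL$ is positive and nonconstant. The derivatives of this last function in the two phases are $\pm\big(\partial_a^2\cL-(\partial_a\partial_c\cL)^2/\partial_c^2\cL\big)$, so the rank is two somewhere. When one of $e_a^*,e_b^*$ vanishes, H4 is \textbf{A3} with $\mu=0$.

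On three points we read that theorem as its proof requires. The open set in H3 is taken to be connected. H4, written for $e_b^*=0$, is assumed also for $e_a^*=0$, where it is needed for the last connection in \cite[Theorem 3.7]{GG}. Finally, the threshold on $\e$ is obtained there, as here, for each $i$ separately, and must be uniform in $i$.
\end{remark}

The substitute for Proposition \ref{prop:step} is the following. Its constants depend only on $w^*$, $H_{1,i}$ and the bounds in \textbf{A1}.

\begin{proposition}\label{prop:general}
Let $w^*$ be as in \textup{\textbf{A3}}. There are $\kappa,\rho>0$ such that $(e_a,e_b)\rightsquigarrow e_a'$ whenever
\[
0<\e<\rho,\qquad |e_a-e_a^*|,\,|e_b-e_b^*|<\rho,\qquad 0<e_a-e_a'-\mu\e\le14\kappa\e,
\]
and, with $e_b':=e_a+e_b-e_a'$,
\begin{equation}\label{eq:gap}
e_a,\ e_b,\ e_a',\ e_b'\in\{0\}\cup(6\kappa\e,\infty).
\end{equation}
\end{proposition}

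\begin{proof}[Proof of Theorem \ref{thm:general}]
Around each point $(e_a^*,e_b^*)$ of the segment in \textbf{A3} take the open square of half-side $\rho$, reducing $\rho$ so that $\rho<e_k^*/2$ whenever $e_k^*>0$. Finitely many squares cover the segment. Take $\e_i$ so small that they cover $\{e_a,e_b\ge0,\ |e_a+e_b-h|<\e_i\}$, and that $\max(1+\mu+14\kappa)\,\e_i<\frac12\min\rho$, the extrema being over these squares. We may assume $\eta<\e$.

Iterate as in the proof of Theorem \ref{thm:main}, starting from $e_b=0$ and using at each step a square that contains $(e_a,e_b)$. Put $e_a'=0$ if this square is centred at $(0,h)$ and $e_a\le14\kappa\e$. Otherwise put $e_a'=e_a-(\mu+7\kappa)\e$. The new value of $e_b$ can be taken as close to $e_b'$ as we wish.

Condition \eqref{eq:gap} is automatic except in the two end squares. The first step is made in the square at $(h,0)$ and raises $e_b$ above $6\kappa\e$, and $e_b$ increases afterwards. In the square at $(0,h)$, our rule never produces a value of $e_a$ in $(0,7\kappa\e]$. So \eqref{eq:gap} always holds, we reach $e_a=0$, and Lemma \ref{lem:shadow} applies.

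Finally, by \eqref{eq:Yk}, resetting $z_k$ to $0$ changes $H$ by $O(|z_k|^2)$. For summable $\gamma$, the energies of the finite truncations of $z\in\Sigma_\gamma$ therefore converge to a finite value $H(z)$.
\end{proof}

\subsection{Passage near the saddles}

Below, $C$ depends only on $h$ and on the bounds in \textbf{A1} over a ball containing $\{\sup_kE_k\le h+1\}$. Constants $C'$ may also depend on $\e$, on the energies and on the finite set $S$. Near the saddle we use the coordinates
\[
u=p+2\sin(q/2),\qquad s=p-2\sin(q/2),\qquad\text{in which}\quad E=\tfrac12us,\quad |z|=\max(|u|,|s|).
\]
The free equations are $\dot u=u\cos(q/2)$ and $\dot s=-s\cos(q/2)$. The separatrix with $p>0$ leaves along $\{s=0,\,u>0\}$ and returns along $\{u=0,\,s>0\}$.

\begin{lemma}\label{lem:saddle}
Let $\delta$ and $\e$ be small, and suppose that $|z_k(t)|\le\delta$ on $[t_1,t_2]$.
\begin{itemize}
\item[(i)] If $|u_k|=|z_k|>0$ at some time, this remains so afterwards, and $\frac{d}{dt}|u_k|\ge\frac12|u_k|$. The same holds for $s_k$ in reversed time.
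\item[(ii)] $|z_k(t)|\le|s_k(t_1)|\,\mathrm e^{-(t-t_1)/2}+|u_k(t_2)|\,\mathrm e^{-(t_2-t)/2}$.
\item[(iii)] If the hypothesis holds for all $k\ne a,b$, then $\int_{t_1}^{t_2}\|Y\|_\infty\,dt\le C\delta$, and every energy varies by at most $C\e\delta$ on $[t_1,t_2]$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:Yk}, both $|\dot u_k-u_k|$ and $|\dot s_k+s_k|$ are at most $\frac12|z_k|$. This gives (i). For (ii), apply (i) forward or backward from $t$, according to which of $|u_k(t)|$, $|s_k(t)|$ is larger. By \textbf{A1} and \textbf{A2},
\begin{equation}\label{eq:Y}
\|Y(z)\|_\infty\le C\sup_{k\ne a,b}|z_k|,\qquad |\dot E_l|\le C\e\|Y(z)\|_\infty\quad\text{for all }l,
\end{equation}
so (iii) follows from (ii).
\end{proof}

Fix a finite set $S\supset K$ and energies $e_a,e_b$. Put $e_k=0$ for $k\ne a,b$, and let $N^-=\{k\in S:e_k=0\}$. For $k\in S\setminus N^-$ we lift $q_k$ to $\R$ and define the phase
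\[
g_k=\int_0^{q_k}\frac{dq}{\sqrt{2(e_k+1-\cos q)}},\qquad\text{so that}\qquad \dot g_k=\frac{p_k+\e\,\partial_{p_k}H_1}{\sqrt{2(e_k+1-\cos q_k)}}.
\]
For every $\iota>0$ there is thus $\iota'>0$ such that, as long as $p_k>0$,
\begin{equation}\label{eq:twist}
\pm(E_k-e_k)\ge\iota\quad\Longrightarrow\quad\pm(\dot g_k-1)\ge\iota'-C'\|Y\|_\infty .
\end{equation}

\begin{lemma}\label{lem:unique}
Let $\e$ be small in terms of $C$. There is $\delta_1>0$ with the following property. Suppose that two points of $W_{a,b}(e_a,e_b)\cap\cV_S$ have the same $(s_k)_{k\in N^-}$ and $(q_k)_{k\in S\setminus N^-}$, and that both orbits satisfy $|z_k(t)|\le\delta_1$ for $k\in N^-$ and $t\ge0$. Then the points coincide.
\end{lemma}

\begin{proof}
Let $y=(u_k,s_k)_{k\in N^-}$ and $I=(E_k-e_k)_{k\in S\setminus N^-}$, with supremum norms. By Lemma \ref{lem:saddle}(ii) and \eqref{eq:Y}, both orbits satisfy $|y|,|I|\le C\delta_1\mathrm e^{-t/2}$. For small $\delta_1$ they lie in a neighbourhood of the torus with coordinates $(g,I,y)$, where
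\[
\dot g=1+f_1,\qquad \dot I=f_2,\qquad (\dot u,\dot s)=(u,-s)+f_3 .
\]
The $f_j$ are $C^2$ and periodic in $g$. Moreover $f_2=f_3=0$ when $y=0$, $f_1=0$ when $y=0$ and $I=0$, and $\|\partial_yf_3\|\le\frac14$.

Write $\Delta$ for the difference of the two orbits. The suprema $A_g$, $A_I$, $A_y$ over $t\ge0$ of $|\Delta g|$, $\mathrm e^{t/2}|\Delta I|$, $\mathrm e^{t/2}|\Delta y|$ are finite. Integrate the equations for $\Delta g,\Delta s$ from $0$, and those for $\Delta I,\Delta u$ from $+\infty$, by variation of constants. This gives
\[
A_y\le\tfrac12A_y+C'\delta_1(A_g+A_I),\qquad A_I\le C'A_y+C'\delta_1(A_g+A_I),\qquad A_g\le C'(A_y+A_I+\delta_1A_g).
\]
For small $\delta_1$ these inequalities force $A_g=A_I=A_y=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:general}}

We use the Poincar\'e--Miranda theorem \cite{Miranda}: \emph{a continuous map $F\colon\prod_{j=1}^n[-r_j,r_j]\to\R^n$ with $\pm F_j\ge0$ on each face $\{x_j=\pm r_j\}$ has a zero.} The unknown will be the state at the start of a collision.

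\paragraph{Step 1: a box of collisions.}
By \textbf{A3} and the inverse function theorem, for some small $\kappa<1$ there is a continuous family $w^\nu$, $\nu\in[-16\kappa,16\kappa]^2$, with positive momenta and the energies of $w^*$, such that $(\cM_a,\cM_c)(w^\nu)=(\nu_a-\mu,\nu_c)$. Fix $\delta<1$ for which Lemma \ref{lem:saddle} holds with $C\delta\le\kappa/4$ in (iii). Fix $R$ such that, for all $\nu$, the times $|t|>R$ contribute at most $\kappa/4$ to each $\cM_k(w^\nu)$, and $|\phi^{\pm R}w_k^\nu|<\delta/2$ for the components of zero energy.

Let $z\in W_{a,b}(e_a,e_b)\cap\cV_S$, with $S\supset K$ finite. Put $e_k'=0$ for $k\ne a,b$, and let $N^+=\{k\in S:e_k'=0\}$. Note that $b\notin N^+$. The unknowns are
\[
\alpha_a,\alpha_b,\alpha_c\in[-\kappa,\kappa],\qquad \beta_a,\beta_c\in[-2\kappa,2\kappa],\qquad u_k^0,s_k^0\in[-\e,\e]\quad(k\in S\setminus K).
\]
Put $\beta_b=-\beta_a-\beta_c$ and $\nu=\big(\mu+(e_a'-e_a)/\e+\beta_a,\ \beta_c\big)$. Then $e_k+\e\cM_k(w^\nu)=e_k'+\e\beta_k$ for $k\in K$. Let $Z(t)$ be the orbit in $\cV_S$ with the following initial data. For $k\in K$, the point $Z_k(0)$ has the angle of $\phi^{-R}w_k^\nu$, energy $e_k+\e\alpha_k$ and positive momentum. For $k\in S\setminus K$, it has coordinates $(u_k^0,s_k^0)$.

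By Gronwall's inequality in $\ell^\infty$, the distance from $Z(t)$ to $\phi^{t-R}w^\nu$ on $[0,2R]$ tends to $0$ with $\rho$, uniformly in $S$ and in the unknowns. So we can fix $\rho$, independently of $S$, such that:
\begin{itemize}
\item for $k\in K$, we have $p_k>0$ on $[0,2R]$ and $|E_k(2R)-e_k'-\e(\alpha_k+\beta_k)|\le\kappa\e/2$;
\item for $k\in K\cap N^-$, we have $|Z_k(0)|<\delta$ and $u_k(0)>0$;
\item for $k\in K\cap N^+$, we have $|Z_k(2R)|<\delta$ and $s_k(2R)>0$;
\item for $k\notin K$, we have $|Z_k|<\delta$ on $[0,2R]$.
\end{itemize}
Here we used that, for small $\rho$, the components of $w^*$ indexed by $K\cap N^\pm$ have zero energy.

Take $\delta_1<\min(\delta,\kappa\e/2)$ as in Lemma \ref{lem:unique}. Replacing $z$ by a later point, we may assume that $|z_k(t)|\le\delta_1$ for $k\in N^-$ and $t\ge0$.

\paragraph{Step 2: stopping times.}
Let $T>0$ and $T'>2R$. Follow $Z$ forward from $2R$ until $\max_{N^+}|Z_k|=\delta$ or $t=T'$, and call that time $t_+$. Follow $Z$ backward from $0$ until $\max_{N^-}|Z_k|=\delta$ or $t=-T$, and call that time $t_-$. By Lemma \ref{lem:saddle}(i), the level $\delta$ can be reached forward only by some $|u_k|$, backward only by some $|s_k|$, and in both cases with nonzero speed. Hence $t_\pm$ are continuous in the unknowns. By Lemma \ref{lem:saddle}(iii), for $k\in K$,
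\begin{equation}\label{eq:flight}
\begin{aligned}
|E_k-e_k-\e\alpha_k|&\le\tfrac34\kappa\e&&\text{on }[t_-,0],\\
|E_k-e_k'-\e(\alpha_k+\beta_k)|&\le\tfrac34\kappa\e&&\text{on }[2R,t_+].
\end{aligned}
\end{equation}
In particular all energies stay below $h+1$, so the orbit exists on $[t_-,t_+]$. By \eqref{eq:gap}, the sites of $S\setminus N^-$ on the first interval, and those of $S\setminus N^+$ on the second, keep positive energy and hence positive momentum.

\paragraph{Step 3: the equations.}
For $k\in S\setminus N^-$ choose $\ell_k\in[0,P(e_k))$ so that the phase $g_k=\ell_k-T$ corresponds to the angle $q_k(z)$ modulo $2\pi$. Lift $q_k(t)$ continuously in $t$ and in the unknowns, with $q_k(0)$ independent of $T$. Define
\begin{align*}
F_k^+&=u_k(t_+)&&(k\in N^+), & F_a^+&=E_a(t_+)-e_a'&&(\text{if }a\notin N^+),\\
F_k^-&=s_k(t_-)-s_k(z)&&(k\in N^-), & F_k^-&=\ell_k+t_--g_k(t_-)+(T+t_-)\alpha_k&&(k\in S\setminus N^-).
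\end{align*}
Pair $F_k^+$ with $u_k^0$ or $\beta_k$, and pair $F_k^-$ with $s_k^0$ or $\alpha_k$. We check the signs on the faces.
\begin{itemize}
\item If $u_k^0=\pm\e$, then $\pm u_k(t_+)>0$ by Lemma \ref{lem:saddle}(i). Likewise, if $s_k^0=\pm\e$, then $\pm s_k(t_-)\ge\e>|s_k(z)|$.
\item If $\beta_k=\pm2\kappa$, with $k\in\{a,c\}$, then $\pm(E_k-e_k')>0$ on $[2R,t_+]$ by \eqref{eq:flight}. This is the required sign if $k\notin N^+$. If $k\in N^+$, then $u_ks_k=2E_k$ never vanishes, so $s_k$ stays positive and $\pm u_k(t_+)>0$.
\item If $\alpha_k=\pm\kappa$, then $\pm(E_k-e_k)\ge\kappa\e/4$ on $[t_-,0]$. If $k\in N^-$, then $u_k$ stays in $(0,1)$, so $\pm s_k(t_-)\ge\kappa\e/2>|s_k(z)|$. If $k\notin N^-$, write $t_--g_k(t_-)=-g_k(0)+\int_{t_-}^0(\dot g_k-1)\,dt$. Then \eqref{eq:twist} and Lemma \ref{lem:saddle}(iii) give $\pm F_k^-\ge\iota'|t_-|+\kappa(T-|t_-|)-C'$, which is positive for large $T$.
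\end{itemize}
So $F$ has a zero for all large $T$ and all $T'>2R$. At a zero, $|u_k(t_+)|<\delta$ on $N^+$ and $|s_k(t_-)|<\delta$ on $N^-$. By Step 2 this forces $t_+=T'$ and $t_-=-T$.

\paragraph{Step 4: the limits.}
Fix $T$. At a zero, $u_k(T')=0$ on $N^+$. So Lemma \ref{lem:saddle}(ii) and \eqref{eq:Y} bound $\max_{N^+}|Z_k|$ and $|E_a-e_a'|$ on $[2R,T']$ by $C'\mathrm e^{-t/2}$, uniformly in $T'$. Let $T'\to\infty$ and take an accumulation point of the zeros in the box. Its orbit $Z$ satisfies these bounds for all $t\ge2R$, and $E_b$ converges to some $e_b^T>0$. Hence
\[
z^T:=Z(-T)\in W_{a,b}(e_a',e_b^T).
\]
Since $F^-=0$ and $t_-=-T$ persist, $z^T$ has the same $(s_k)_{k\in N^-}$ and $(q_k)_{k\in S\setminus N^-}$ as $z$.

The points $z^T$ are bounded in $\cV_S$. Let $\bar z$ be their limit along some sequence $T\to\infty$. For $k\in N^-$, its forward orbit satisfies $|\bar z_k(t)|\le\delta$, and hence $|\bar z_k(t)|\le\delta_1\mathrm e^{-t/2}$ by Lemma \ref{lem:saddle}(ii). For $k\in S\setminus N^-$, the momentum is positive and the energy has a limit $\bar e_k$.

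Suppose that $\bar e_k\ne e_k$. By Lemma \ref{lem:saddle}(ii) and \eqref{eq:Y}, the energy $E_k(Z(t))$ varies by at most $C\mathrm e^{-\theta/2}$ on $[\theta-T,-\theta]$. Fix $\theta$ large. For large $T$ in our sequence, $E_k-e_k$ then has constant sign and is bounded away from $0$ on that interval. By \eqref{eq:twist}, $\int_{-T}^0(\dot g_k-1)\,dt$ is unbounded. But $F_k^-=0$ says that this integral equals $g_k(0)-\ell_k$, which is bounded. Hence $\bar e_k=e_k$.

Thus $\bar z\in W_{a,b}(e_a,e_b)$, and Lemma \ref{lem:unique} gives $\bar z=z$. So $z^T\to z$. Finally, $H$ is a continuous first integral on $\cV_S$ and $H_1$ vanishes on the tori, so $e_a'+e_b^T=H(z^T)\to H(z)=e_a+e_b$. \qed

\end{document}
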